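# Graph distance for long-range random transpositions and chromosomal inversions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random walk on the symmetric group in which two of $n$ particles on a circle, at distance at most $L$, are exchanged at rate 1. Berestycki and Pymar suggested that its distance from the identity, in its own Cayley graph, has a slowdown transition at time $n/2$ if and only if $L\to\infty$. We prove this. When $1\ll L\ll n$, the distance at time $cn/2$, divided by $n$, has a limit $f(c)$. We compute $f$ on an interval extending beyond $c=1$ and for all large $c$, and deduce that there are at least two further phase transitions. For fixed $L$ the limit is real analytic. We also treat chromosomal inversions. For every signed permutation, restricting reversals to length $L$ increases the parsimony distance by $O((n/L)^2\log^3n)$, which is sharp up to the logarithm. Along the $L$-reversal chain the increase is $o(n)$ until time $nL$, up to logarithmic factors, however slowly $L\to\infty$.

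## 1. Introduction and results

### 1.1. The slowdown transition

Let $1\le L=L(n)<n/2$ and $V=\mathbb Z/n\mathbb Z$, with cyclic distance $\|x-y\|$. Let $\mathcal R_L$ be the set of transpositions $(x\ y)$ with $\|x-y\|\le L$. Place a particle on each site and, at rate 1, apply a uniformly chosen element of $\mathcal R_L$. Write $\sigma_t(x)$ for the position at time $t$ of the particle that started at $x$. This paper is about the graph distance $d(\sigma_t)$, where $d(\sigma)$ is the least number of elements of $\mathcal R_L$ with product $\sigma$.

Berestycki and Pymar (2012), hereafter BP, studied the lower bound $\delta(\sigma)=n-\#\{\text{cycles of }\sigma\}$. Their Theorem 2 states that if $L\to\infty$, then in probability

$$\frac{\delta(\sigma_{cn/2})}n\to u(c)=1-\sum_{k\ge1}\frac1c\frac{k^{k-2}}{k!}(ce^{-c})^k. \tag{1}$$

Here $u(c)=c/2$ for $c\le1$ and $u(c)<c/2$ for $c>1$. In their Section 1.3 they posed the problem of describing $d(\sigma_t)$ itself, and suggested that it slows down at time $n/2$ exactly when $L\to\infty$. Theorems 1 and 3 confirm this.

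**Theorem 1.** *There is $c_*>1$ with the following property. If $L\to\infty$ and $c\le c_*$, then $d(\sigma_{cn/2})/n\to u(c)$ in probability. Moreover, for every $c>1$ there is $\eta>0$ such that $d(\sigma_{cn/2})\le(c/2-\eta)n$ with high probability.*

The difficulty is that the graph of the transpositions performed is locally a tree, so that local rewriting does not shorten the word. We instead discard most of the word and join the long cycles to one another in a new way.

### 1.2. Later times, and bounded range

The agreement between $d$ and $\delta$ does not last. Let $X_c$ be a sum of a $\operatorname{Poisson}(c)$ number of independent uniform variables on $[-1,1]$. Take a uniform labelled tree on $k$ vertices, and give its vertices real positions with independent uniform $[-1,1]$ increments along the edges. Multiply the edges, as transpositions, in a uniform order. Let $p_k$ be the probability that the product moves every vertex by at most 1. Define

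$$w(c)=\frac12\mathbb E\lceil|X_c|\rceil+\frac12\sum_{k\ge3}\frac{p_k}c\frac{k^{k-2}}{k!}(ce^{-c})^k. \tag{2}$$

Thus $w(c)\sim\sqrt{c/(6\pi)}$ as $c\to\infty$, whereas $u(c)<1$.

**Theorem 2.** *Assume $L\to\infty$ and $L=o(n)$. For every $c>0$, $d(\sigma_{cn/2})/n\to f(c)$ in probability, where $f$ is continuous and does not depend on $L(n)$. There are constants $1<c_1<c_2<\infty$ such that:*

*(i) $f(c)=u(c)$ for $c\le c_1$;*

*(ii) $f(c)=w(c)$ for $c\ge c_2$;*

*(iii) $f$ fails to be analytic at each of $1$, $c_1$ and $c_2$.*

A variational formula valid for all $c$ is given in (3). In regime (i) the cost is that of splitting cycles, and in regime (ii) it is that of transporting particles. For bounded range all three transitions disappear.

**Theorem 3.** *Let $L$ be fixed. Then $d(\sigma_{cn/2})/n\to f_L(c)$ in probability, where $f_L$ is real analytic on $(0,\infty)$ and $f_L(c)<c/2$ for all $c>0$.*

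### 1.3. Relation to other work, and open problems

*Distances of random walks.* The two extreme cases were known. Berestycki and Durrett (2006) treated unrestricted transpositions, where $d=\delta$. Berestycki and Durrett (2008) treated adjacent transpositions on a segment, where $d$ counts inversions. Both proofs start from an exact formula for the distance.

*Token swapping.* Computing $d$ is an instance of the token swapping problem. On general graphs that problem is hard to approximate closely, and total displacement determines the answer within a factor of 4 [Miltzow et al. (2016)]. Lemma 1 is this standard estimate.

*Methods.* The description of a cycle by a walk with periodic time goes back at least to Angel (2003). The correspondence between trees and factorizations of a cycle is classical [see Goulden and Yong (2002)]. Gluing random words along matching stretches is in the spirit of Calegari and Walker (2013), and Lemma 2 uses the usual Rokhlin tower argument for approximate conjugacy.

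*Open problems.* We have no closed formula for $f$ on $(c_1,c_2)$, and our proofs give only poor numerical bounds on $c_1$ and $c_2$. We do not know the order of the two new transitions.

*Organization of the paper.* Section 2 states the results on reversals. Section 3 reduces the case $L\to\infty$ to a mean-field problem. Sections 4, 5 and 6 prove Theorems 1, 2 and 3. Section 7, which can be read independently, proves the results on reversals.

## 2. Applications in comparative genomics

### 2.1. Statement of problem and history

A chromosome with $n$ genes is a signed permutation $\pi$. A reversal inverts the order and the signs of an interval of genes. It is an *$L$-reversal* if the interval has at most $L$ genes. In this setting we allow $2\le L\le n$. Let $d_\infty(\pi)$ and $d_L(\pi)$ be the least numbers of reversals, and of $L$-reversals, that sort $\pi$. Let $\hat\delta(\pi)$ be $n+1$ minus the number of cycles of the breakpoint graph (see Section 7.1), so that $\hat\delta\le d_\infty\le d_L$.

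Hannenhalli and Pevzner (1999) showed how to compute $d_\infty$. If only short inversions occur, however, the relevant parsimony distance is $d_L$. Algorithms are known for very small $L$ [Galvão, Lee and Dias (2015)], as are approximations whose ratios depend on $L$ [Miranda, Lintzmayer and Dias (2019)]. In their Section 2.2, BP asked for a limit theorem for $d_L$ under random $L$-reversals. They judged this out of reach for want of a way to compute $d_L$, and worked with $\hat\delta$ instead.

### 2.2. The parsimony distance for short reversals

**Theorem 4.** *There is an absolute constant $C$ such that, for all $2\le L\le n$ and every signed permutation $\pi$ of size $n$,*

$$d_\infty(\pi)\le d_L(\pi)\le d_\infty(\pi)+C(n/L)^2\log^3n.$$

*A sorting sequence satisfying this bound can be found in expected polynomial time.*

The error is sharp up to the logarithm, since the reversal of the whole chromosome has $d_\infty=1$ and $d_L\ge\binom n2/\binom L2$. If $L\gg n^{1/2}\log^{3/2}n$, the two distances differ by $o(n)$ for every genome. Along the random evolution no lower bound on the growth of $L$ is needed. Let $\pi_t$ be the product of $\operatorname{Poisson}(t)$ independent uniform $L$-reversals.

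**Theorem 5.** *Assume $L\to\infty$.*

*(i) If $t\le nL/\log^{12}L$, then $(d_L(\pi_t)-\hat\delta(\pi_t))/n\to0$ in probability.*

*(ii) If $nL\ll t\ll n^3/L^3$, then $d_L(\pi_t)/n\to\infty$ in probability.*

Theorem 4 of BP states that $\hat\delta(\pi_{cn/2})/n\to u(c)$ when $L\to\infty$. Take $L=o(n)$, so that the ends of the chromosome play no role. Combining their result with (i) gives the limit theorem they asked for:

$$d_L(\pi_{cn/2})/n\to u(c)\qquad\text{for all }c>0.$$

Thus reversals, unlike transpositions, have only one transition on the time scale $n$.

## 3. Reduction to a mean-field problem

**Lemma 1.** *For permutations of $V$, or finitely supported permutations of $\mathbb Z$,*

$$|d(\sigma)-d(\sigma')|\le2\sum_x\big\lceil\|\sigma x-\sigma'x\|/L\big\rceil.$$

*Proof.* The transposition $(x\ y)$ has length less than $2\lceil\|x-y\|/L\rceil$, and a cycle $(x_1\cdots x_k)$ is a product of the transpositions $(x_i\ x_{i+1})$. Apply this to the cycles of $\sigma'\sigma^{-1}$. ∎

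In Sections 3–5 we assume $L\to\infty$. Let $\mathcal T$ be a $\operatorname{Poisson}(c)$ Galton–Watson tree with root $o$. Its edges carry independent uniform *times* in $[0,1]$ and *displacements* in $[-1,1]$. The displacements give each vertex a position $y(v)$. Performing the transpositions along the edges in time order defines a permutation $\sigma_\infty$. Put $X(v)=y(\sigma_\infty v)-y(v)$. Then $X(o)$ has the law of $X_c$, and $\mathbb E(1/|\mathcal T|)=1-u(c)$.

For $\sigma=\sigma_{cn/2}$, let $X(x)$ be the sum of the signed jumps of particle $x$, divided by $L$. It is bounded in absolute value by a $\operatorname{Poisson}(c)$ variable.

Given a permutation $\pi$ and a function $X$, the *$K$-profile* of a point $a$ is

$$(X(a),X(\pi a),\dots,X(\pi^{k-1}a)),$$

where $k$ is the minimum of $K$ and the length of the cycle of $a$. Let $\mu_K$ be the law of the $K$-profile of $o$.

Explore the graph of transpositions breadth first from two distinct sites, as in Lemmas 1, 3 and 4 of BP. Each new edge hits a given site with probability $O(1/L)$. So, up to a uniform total variation error $o(1)$, the two balls of any fixed radius are disjoint and are distributed as in independent copies of $\mathcal T$, with displacements rounded away from zero to $L^{-1}\mathbb Z$. This gives:

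**(P)** The $K$-profile of a site converges in law to $\mu_K$. The profiles of two distinct sites are asymptotically independent and, with high probability, involve disjoint sets of sites.

It also follows that $(X(\sigma_\infty^io))_{i\ge0}$, jointly with the length of the cycle of $o$, is stationary.

A *template* $g=(\pi,X)$ of size $m$ consists of $\pi\in\mathcal S_m$ and a real function $X$ which sums to zero on every cycle. Think of $m$ particles on $m$ seats. The particle starting on seat $a$ must end on seat $\pi a$, having advanced by $X(a)$. A *move* $[a,b;h]$, with $a\ne b$ and $|h|\le1$, exchanges the occupants of seats $a$ and $b$, advancing the first by $h$ and the second by $-h$. The *cost* $\|g\|$ is the least number of moves required. The gain is that any two particles may now be exchanged.

A sequence of templates is *admissible* if, at a uniform point, $X$ is uniformly integrable and the $K$-profile converges weakly to $\mu_K$ for every $K$. Define

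$$f(c)=\inf\Big\{\liminf\frac{\|g\|}m:\ \text{admissible sequences}\Big\}. \tag{3}$$

**Lemma 2.** *With high probability $d(\sigma_{cn/2})\le(f(c)+o(1))n$. If also $L=o(n)$, then $d(\sigma_{cn/2})/n\to f(c)$ in probability.*

*Proof. Lower bound.* Let $L=o(n)$, and fold the circle by setting $y(x)=\|x\|/L$. A transposition $(a\ b)\in\mathcal R_L$ gives the move $[a,b;y(b)-y(a)]$. Hence the template $(\sigma,y\circ\sigma-y)$ costs at most $d(\sigma)$. Away from the two folds, folding changes a profile only by a sign. By (P) and the symmetry of $\mu_K$, the empirical profile laws converge in probability to $\mu_K$. The empirical second moment of the displacement is tight. If $\mathbb P(d(\sigma)\le(f-\eta)n)$ did not tend to zero, we could therefore select outcomes forming an admissible sequence, contradicting (3). This also shows that admissible sequences exist and that $f<\infty$.

*Upper bound.* Fix a small $p>0$. Choose $K$ with $(1-p)^{\lfloor K/2\rfloor}\le p$, and then $\varepsilon<1/3$ with $3\varepsilon cK\le p/2$. Take $g$ far along an admissible sequence, with a shortest sequence of moves. The zero-sum conditions are integer linear equations in the parameters $h$. After an arbitrarily small perturbation we may thus assume that every $h$ lies in $q^{-1}\mathbb Z$, for some integer $q$. Now let $n\to\infty$.

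Put $n'=\lfloor n/m\rfloor$ and $r=\lfloor(1-3\varepsilon)L/(qm)\rfloor$. Identify $(j,a)$, for $0\le j<n'$, with $jm+a\in V$. Replace $[a,b;h]$ by the $n'$ transpositions exchanging $(j,a)$ and $(j+hqr\bmod n',b)$. The product $\tau$ uses at most $n\|g\|/m$ transpositions, each of range at most $(1-3\varepsilon)L+2m$. By the zero-sum condition, the profile of $(j,a)$ under $\tau$ is that of $a$ multiplied by $1-3\varepsilon$, up to $o(1)$.

Divide $V$ into intervals, called boxes, of lengths between $\varepsilon L/2$ and $\varepsilon L$. The *itinerary* of a site is the list of boxes containing the sites in its $K$-profile. We claim that the itineraries of a uniform site under $\sigma$ and under $\tau$ are within total variation distance $p$.

Indeed, the profile of $o$ involves at most $cK$ edges on average. Dilation by $1-3\varepsilon$ therefore changes $\mu_K$ by at most $3\varepsilon cK$ in total variation. Given $\gamma>0$, if $g$ is far enough along the sequence, we can couple the two profiles to have equal lengths and entries within $\gamma$, except with probability $p/2+\gamma$. The starting site is independent of the profile, up to a shift by $O(m)$. A box boundary then separates corresponding sites with probability $O(K^2\gamma/\varepsilon)+o(1)$. Taking $\gamma$ small proves the claim.

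Colour each site red independently with probability $p$. A *piece* of a permutation is either a cycle of length less than $K$, or an arc of fewer than $K$ sites in one of the other cycles, running from a red site to just before the next one. Its *type* $\omega$ records which case occurs and the list of boxes, up to rotation for a cycle. Let $N_\omega$ count the pieces of type $\omega$, and let $|\omega|$ be their length. On average at most $2pn$ sites lie in no piece. Since $\sum_kkp^2(1-p)^{k-1}=1$, the claim gives

$$\sum_\omega|\omega|\,|\mathbb EN_\omega(\sigma)-\mathbb EN_\omega(\tau)|\le2pn.$$

By (P), $\operatorname{Var}N_\omega(\sigma)=o(L^2)$ uniformly in $\omega$, and $\operatorname{Var}N_\omega(\tau)=O(L)$. Only $O(n/L)$ types have all jumps below $RL$. The other types contribute a proportion which vanishes as $R\to\infty$. So $\mathbb E\sum_\omega|N_\omega-\mathbb EN_\omega|=o(n)$ for both permutations.

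Match as many pieces of equal type as possible, and extend the matching to a permutation $\varphi$ preserving every box. Then $\sigma'=\varphi\tau\varphi^{-1}$ has $d(\sigma')\le n\|g\|/m$, because conjugation increases ranges by at most $2\varepsilon L$. It agrees with $\sigma$ on matched pieces, except at the last sites of arcs. The expected number of disagreements is thus at most $5pn+o(n)$. By Lemma 1 and the uniform integrability of both displacements, $\limsup\mathbb E|d(\sigma)-d(\sigma')|/n$ tends to zero with $p$, uniformly in $g$. ∎

## 4. Proof of Theorem 1

### 4.1. The infinite cycle

At each vertex of a tree with edge times, arrange the edges around the circle $\mathbb R/\mathbb Z$ according to their times, and put a *mark* at time 0. A particle leaves a mark along the first edge after it, takes the next edge at each vertex it reaches, and stops at the first mark it meets. So a cycle lists the marks in the order in which the contour walk meets them. Conversely, on a finite tree, any linear orders of the edges at the vertices extend to a global order. This proves the following.

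**Lemma 3.** *Take a plane tree with $m$ vertices, one mark at each vertex, and real positions differing by at most 1 along edges. The cycle listing the marks in contour order is a template of cost at most $m-1$.*

Let $c>1$ and $\theta=\mathbb P(|\mathcal T|=\infty)$. Put $\lambda=c\theta$ and $\alpha=c(1-\theta)=ce^{-\lambda}$. Then $\alpha<1$, and $\alpha\to1$ as $c\downarrow1$. Children with infinite and finite progeny arrive at rates $\lambda$ and $\alpha$. On survival, the contour walk therefore follows an infinite ray, touring finite subtrees on one side of it. We call these subtrees *bushes*.

Let $t_j$ and $z_j$ be the time and displacement of edge $j$ of the ray. *Corner* $j$ is the arc from $t_j$ to $t_{j+1}$ at the vertex between edges $j$ and $j+1$. The following hold.

- The increments $t_{j+1}-t_j\bmod1$ are i.i.d. with density $ce^{-\lambda s}$ on $[0,1]$. Independently, the $z_j$ are i.i.d. uniform.
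- Given these, subcritical bushes are attached independently at rate $\alpha$ along each corner.
- Corner $j$ contains a mark if and only if $t_{j+1}<t_j$. We then call it *marked*.

Given the times, a corner has no bush with probability at least $1/e$. We may thus declare corners *bare* with probability $1/e$, independently of each other and of $(t_j,z_j)$, so that bare corners have no bushes. The *skeleton* consists of the times, the displacements and the set of bare corners.

Let $\Xi$ be the two-sided stationary version of the ray with its bushes, in which $t_0$ is uniform. It is ergodic, and the number of contour steps per corner has finite mean. Consequently the empirical profile law of the marks between corners $0$ and $N$, or between $-N$ and $0$, converges almost surely to a deterministic limit. The actual ray is absolutely continuous with respect to the stationary one, and the cycle of $o$ is stationary. So this limit is the law of the profile of $o$ given survival.

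Finally, the skeleton is reversible. Reading it backwards while replacing $(t,z)$ by $(1-t,-z)$ preserves its law, the positions of the corners, and which corners are marked.

### 4.2. Zipping two cycles together

We would like to make two copies of $\Xi$ the two sides of a single path. If the times were independent, *flipping* them, $t\mapsto1-t$, would exchange marked and unmarked corners and give one mark at every vertex. For $c>1$ fewer than half of the corners are marked, and the next lemma repairs this shortage.

**Lemma 4.** *If $c>1$ is close enough to 1, two one-sided skeletons can be coupled, and their corners merged into one order, as follows. The order extends that of each skeleton. A corner of one may be tied with a corner of the other at the same position. Moreover:*

*(i) consecutive marked corners are at distance at most 1;*

*(ii) every corner which is neither marked nor bare is tied with a marked corner;*

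*(iii) infinitely many ties contain exactly one marked corner.*

*Proof.* Since $ce^{-\lambda s}\ge\alpha$, we can declare each corner *regular* independently with probability $\alpha$, in such a way that the time following a regular corner is a fresh uniform variable. Regular corners cut the skeleton into i.i.d. *runs*. Call a run trivial if it has one edge.

Group the runs into i.i.d. *blocks*. After each trivial run, end the block with probability $1/2$. As soon as a nontrivial run appears, continue to the next trivial run and end the block there. There are two kinds of block.

A *plain* block has only trivial runs. It has $k$ edges with probability $(\alpha/2)^k$, and its times are independent and uniform.

A *defective* block of type $(j,k)$ has $j\ge0$ trivial runs, followed by a *tail* of $k\ge3$ edges beginning with a nontrivial run. Write its probability as $(\alpha/2)^jq_k$. At least half of the $k-1$ corners inside the tail are irregular, so

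$$q_k\le\big(2(1-\alpha)^{1/3}\big)^k. \tag{4}$$

Its *outer times* are those of its first $j+1$ edges and of its last edge. Its *signature* consists of the outer times and all $j+k$ displacements. Each outer time begins a run, so given the type these variables are independent and uniform.

We now set aside some plain blocks as partners for defective ones. Give each plain block an independent label $k\ge3$, with probability $2^{2-k}$. Call it *spare* of type $(j,k)$ if it has $j+4k$ edges, $j\ge0$, and its last $4k$ edges, its tail, satisfy the following conditions:

- all displacements lie in $[-1/3,1/3]$;
- all $4k-1$ interior corners are bare;
- the times of edges $2,\dots,4k-1$ lie alternately above and below $1/2$.

Call it *even* if the time of edge 2 is above $1/2$. In an even tail the corners $2,4,\dots,4k-2$ are marked. In any other spare tail the corners $3,5,\dots,4k-3$ are marked. Define the outer times and signature of a spare block as before, after summing the tail displacements in groups of four.

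A sum of four uniform $[-1/3,1/3]$ variables has density bounded below on $[-1,1]$. Hence, with respect to the uniform law on signatures of type $(j,k)$, even spare blocks have density $(\alpha/2)^j\phi_k$, where $\phi_k$ depends only on the $k$ sums and $\phi_k\ge\eta^k$. Here $\eta>0$ is absolute provided $\alpha\ge1/2$. By (4), $q_k\le\eta^k$ for all $k$ when $c$ is close to 1. *Select* each even spare block whose sums lie in $[-1,1]$ with probability $q_k/\phi_k$. Selected blocks and defective blocks now induce the same measure on types and signatures.

Given a block $B$, define its partner $B'$ as follows.

(a) If $B$ is plain and not spare, flip all its times.

(b) If $B$ is spare and not selected, flip its outer times.

(c) If $B$ is defective, flip the outer times in its signature, and sample a selected block conditionally on having that type and signature. If $B$ is selected, sample a defective block in the same way.

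Each rule preserves the block law restricted to its class. Applying the rules independently to successive blocks couples two skeletons.

Partners have the same total displacement, and their first and last times are flipped. So we can tie the corners between successive blocks, and exactly one corner of each such tie is marked. The same applies to all corners in case (a), and to the corners preceding the tails in cases (b) and (c).

In case (b), tie corresponding corners of the two tails. They are bare, and marked corners are at most three edges apart, hence within distance 1. In case (c), tie corner $i$ of the defective tail with corner $4i$ of the selected tail. The latter is marked and has the same position. All corners inside the selected tail are bare, and marked corners are at most two edges apart. This proves (i)–(iii). ∎

*Proof of Theorem 1.* For $c\le1$ the result follows from (1), since $d$ lies between $\delta$ and the number of transpositions performed. Let $c>1$ be as in Lemma 4. Apply that lemma to the skeleton of $\Xi$ and the reversed skeleton of a copy $\Xi'$. Keep the portion between the first tie in (iii) and a distant one.

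Join all the marked corners into a path, in the merged order, breaking ties arbitrarily. By (i), its edges have length at most 1. By (ii), each corner carrying a bush has a vertex of the path at its position, either its own or its partner's. Draw the marks and bushes of $\Xi$ above the path and those of $\Xi'$ below it, preserving their contour orders. Every vertex now has exactly one mark. The contour lists the marks of the portion of $\Xi$ and then, on its way back, those of $\Xi'$, both in their true order. By Lemma 3 the resulting cycle costs less than one per point.

As the portion grows, the empirical profile laws converge to those given survival. The ergodic theorem also gives uniform integrability: $|X|$ is bounded by the number of contour steps to the next mark, and the two displacements at the junctions are negligible compared with the size.

Add disjoint finite trees making up a proportion $1-\theta$ of all points, sampled from the law of $\mathcal T$ weighted by $1/|\mathcal T|$. We obtain an admissible sequence whose cost per point is asymptotically at most $1-\mathbb E(1/|\mathcal T|)=u(c)$. Lemma 2 and (1) prove the first assertion.

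For the second, let $c'=\min(c,c_*)$. Counting the transpositions after time $c'n/2$ bounds $d(\sigma_{cn/2})/n$ by $u(c')+(c-c')/2+o(1)$, and $u(c')<c'/2$. ∎

## 5. Proof of Theorem 2

Call a cycle of a template *tight* if it has length at least 3 and $0<|X|\le1$ at all its points. Put

$$\Sigma(g)=\sum_a\lceil|X(a)|\rceil+\#\{\text{tight cycles}\}.$$

Along admissible sequences, $\Sigma/m\to2w(c)$ and $\delta/m\to u(c)$. Indeed, there are at most $m/K$ cycles of length at least $K$, fixed points have $X=0$, and the limiting law of $X$ has no other atom.

**Lemma 5.** *For all $c>0$ we have $f(c)\ge u(c)$ and $f(c)\ge w(c)$, and at least one inequality is strict.*

*Proof.* Suppose $k$ moves realize $g$. Particle $a$ takes part in at least $\lceil|X(a)|\rceil$ of them. If every particle of a cycle moves exactly once, then each moves no earlier than the particle whose seat it takes. They all move simultaneously, which is impossible for a tight cycle. Hence $2k\ge\Sigma$.

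Consider the graph on seats formed by the moves. A component with $v$ seats containing $r$ cycles has at least $v-1$ moves which merge cycles, and $v-r$ more merges than splits. It therefore has at least $v+r-2$ moves. So $k-\delta$ is at least the number of cycles which are not whole components. A tight 4-cycle which is a whole component needs three moves. It thus contributes at least 6 to $2k$, and only 5 to $\Sigma$. Therefore

$$(k-\delta)+(2k-\Sigma)\ge\#\{\text{tight 4-cycles}\},$$

and the right side has positive limiting density. ∎

For the upper bound, take the disjoint union of $(\pi,X)$ with its mirror image $(\pi,-X)$. This preserves admissibility and gives each seat $a$ a *twin* $\bar a$. The *direction* of a particle is the sign of its remaining displacement. The next lemma shows that particles with far to go can be reseated for free.

**Lemma 6.** *Consider a set of seats closed under taking twins, with twin seats holding particles of opposite directions. Any permutation $\beta$ of these seats commuting with $a\mapsto\bar a$ can be realized by moves in which every particle takes four unit steps in its direction, together with at most two moves having $h=0$.*

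*Proof.* We can write $\beta$ as a product of two involutions commuting with the twin map. To do so, write each cycle as a product of two reflections, making mirror choices on twin cycles. On a cycle equal to its own twin, the twin map is the half-turn, which commutes with every reflection.

It suffices to realize each involution with two steps per particle. If $a$ and $\bar a$ are fixed, exchange their occupants twice. Group the other seats into quadruples on which the involution is $(a\ b)(\bar a\ \bar b)$ or $(a\ \bar a)(b\ \bar b)$. At most one transposition $(a\ \bar a)$ is left over. Treat it as fixed, and add a move with $h=0$.

In a quadruple, number the particles so that $1,3$ go right and $2,4$ go left. Exchanging the particles $12,34,23,41$, in this order, realizes $(1\,3)(2\,4)$. The order $12,23,41,34$ realizes $(1\,4)(2\,3)$, and by symmetry $(1\,2)(3\,4)$ is also possible. ∎

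**Lemma 7.** *If $c$ is large enough, then $f(c)\le w(c)$.*

*Proof.* Take an admissible sequence, perturbed if necessary so that $X\ne0$ away from fixed points. Call a particle *short* if $0<|X|\le10$ and *long* if $|X|>10$. Its *fraction* is $|X|-\lceil|X|\rceil+1\in(0,1]$. A step is *efficient* if it lowers the ceiling of the remaining distance by one. Unit steps in the right direction are efficient and preserve the fraction. A step in the right direction which is at least as long as the fraction is also efficient.

*Helpers.* Each 2-cycle with $|X|\le1$ is handled by one move. Every other short particle will take $\lceil|X|\rceil$ equal steps, except that one particle in each tight cycle will take two. Assign to each such particle its own ten long *helpers* of each direction, with fractions at most $\min(|X|,1)/2$.

To see that this is possible, let $\psi$ be the density of the continuous part of $X_c$. It is symmetric and unimodal, and $\|\psi\|_\infty\to0$ as $c\to\infty$. For $h\le1/2$, the limiting density of requests in one direction with threshold at most $h$ is at most $400h\|\psi\|_\infty$. For large $c$ the supply has density

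$$\sum_{j\ge10}\int_j^{j+h}\psi\ \ge\ h\int_{10}^\infty\psi\ \ge\ h/3.$$

By Hall's theorem all but $o(m)$ requests can be met. Meet the rest with arbitrary long particles of the right direction, which causes only $o(m)$ inefficient steps.

Call a seat *safe* if it is not the destination of a short particle. Helpers and unsafe seats have small density for large $c$. So we can first move every helper to a safe seat, by a unit exchange with a distinct long particle which is not a helper.

*Delivering short particles.* Suppose that the destination $s$ of a short particle is held by a long particle. Perform all but the last step of the short particle with fresh helpers of the opposite direction. Next bring another such helper to $s$. This takes one unit exchange if the occupant of $s$ has the direction of the short particle. Otherwise it takes two, using a helper of the other direction first. Now perform the last step.

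Once a short particle has left its seat, its predecessor on the cycle can be treated in this way. This delivers all short particles on cycles containing a long particle. On any remaining cycle, some particle is to take at least two steps. Let it take its first step and wait on a safe seat. Deliver the others, going backwards around the cycle, and then finish its journey.

Unused helpers stay on safe seats, and a particle evicted from a destination lands on a safe seat and is not used again. So each long particle has taken at most four steps. All these steps are efficient, with $o(m)$ exceptions.

*Delivering long particles.* Perform the mirror moves on the mirror template. Then exchange each long particle repeatedly with its twin, by efficient steps, until its remaining distance is exactly 4. What remains is a permutation of the seats held by long particles, commuting with the twin map. Apply Lemma 6.

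In all, the $2m$ particles have taken $2\Sigma(g)+o(m)$ steps, in $\Sigma(g)+o(m)$ moves. Hence $f\le w$. ∎

*Proof of Theorem 2.* Convergence is Lemma 2. Counting transpositions gives $|f(c)-f(c')|\le|c-c'|/2$. Let $(0,c_1]$ and $[c_2,\infty)$ be the maximal intervals of these forms on which $f=u$ and $f=w$. Theorem 1 and Lemmas 5 and 7 give $1<c_1<c_2<\infty$.

Both $u$ and $w$ are analytic on $(1,\infty)$, since the series converge for $|ce^{-c}|<1/e$ and $\mathbb E\lceil|X_c|\rceil$ is entire. Analyticity of $f$ at $c_1$ or $c_2$ would therefore contradict maximality. Near 1 we have $f=u$, which is linear on the left but not on the right. ∎

## 6. Proof of Theorem 3

Constants in this section may depend on $L$ and $c$. On $\mathbb Z$, let each transposition of range at most $L$ occur at rate $c/(2L)$ during $[0,1]$. For a finite interval $I$, let $\sigma_I$ be the product of those with both ends in $I$. Let $F(I)=d(\sigma_I)$, computed on $\mathbb Z$.

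A *cut* is a half-integer $e$. Let $m_e$ count the random transpositions crossing $e$, and call $e$ *free* if $m_e=0$. A shortest word might cross a free cut, so we must find cuts across which $F$ is additive.

**Lemma 8.** *Suppose that $\sigma$ preserves both sides of a cut, and that a word for $\sigma$ has $k$ letters on the left and $j$ letters crossing the cut. Then the restriction of $\sigma$ to the left side has length at most $k+Cj^2$.*

*Proof.* At most $j$ particles from the right ever visit the left. Represent them by particles stored on the first sites to the right of the cut. Keep the letters on the left and omit those on the right. Replace each crossing letter by the exchange of its left site with the storage site holding the required particle, at cost $O(j)$. At the end the left particles are in place, and the storage can be restored at cost $O(j^2)$. ∎

Let $a<b$ be free cuts for $\sigma_I$, and let $j_e$ count the letters crossing $e$ in a shortest word. Apply Lemma 8 to the left of $a$ and to the right of $b$, and use the random transpositions in between. Since a letter crosses at most $L$ cuts, minimality gives

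$$\sum_{a<e<b}(j_e-Lm_e)\le C_0(j_a^2+j_b^2). \tag{5}$$

Put $\xi_e=J\mathbf 1_{\{m_e=0\}}-Lm_e$, with $J$ so large that $\mathbb E\xi_e>0$. Fix an integer $G>2C_0J^2$. A *barrier* is an interval $\Gamma$ of $G$ free cuts such that all partial sums of $\xi$, starting next to $\Gamma$ and going outwards in either direction, are nonnegative. Deleting transpositions preserves barriers.

**Lemma 9.** *If $e$ belongs to a barrier, then $F(I)=F(I\cap(-\infty,e))+F(I\cap(e,\infty))$ for all $I$.*

*Proof.* Keep only the transpositions in $I$. Let $a$ and $b$ be the nearest free cuts on either side of $\Gamma$ with $j_a,j_b\le J$. Every cut $e'$ between them and outside $\Gamma$ satisfies $j_{e'}-Lm_{e'}\ge\xi_{e'}$. By (5), $\sum_{e'\in\Gamma}j_{e'}<G$. Some cut of $\Gamma$ is therefore not crossed, and the word splits there. The sites between cuts of $\Gamma$ are fixed by $\sigma_I$, so the choice of cut is immaterial. ∎

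**Lemma 10.** *The probability that $[1,k]$ contains no barrier is at most $Ce^{-\gamma k}$, for some $\gamma>0$.*

*Proof.* The partial sums of $\xi$ tend to $+\infty$ and so attain a minimum. By stationarity, each one-sided condition in the definition of a barrier has positive probability. By Harris's inequality, a given interval of $G$ cuts is a barrier with some probability $3\beta>0$.

Define an *$R$-barrier* by imposing the conditions only on sums of at most $R$ terms. These events have finite range of dependence. So $[1,k]$ contains at least $2\beta k$ $R$-barriers, except with exponentially small probability.

An $R$-barrier which is not a barrier is adjacent to an interval of more than $R$ cuts with negative sum. If none of them is a barrier, such intervals cover at least $\beta k$ cuts. The interval covering lemma then gives a disjoint family of them, each meeting $[0,k+1]$, of total length $s\ge\beta k/2$. There are at most $(CR)^{2s/R}$ possible families of total length $s$. The variables $\xi_e$ are finitely dependent and have exponential moments, so a given family has negative sum with probability at most $e^{-\gamma_0s}$, where $\gamma_0>0$ does not depend on $R$. Take $R$ large and sum over $s$. ∎

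*Proof of Theorem 3.* Define

$$D_{[x,y]}=F[x,y]-F[x+1,y]-F[x,y-1]+F[x+1,y-1],$$

so that $F(I)=\sum_{I'\subset I}D_{I'}$, the sum being over subintervals. Write $D_k=D_{[1,k]}$. By Lemmas 9 and 10, $\mathbb P(D_k\ne0)\le Ce^{-\gamma k}$. Also $|D_k|\le2N_k$, where $N_k$, the number of transpositions in $[1,k]$, is Poisson with mean $c\nu_k$ and $\nu_k\le k/2$. The ergodic theorem gives, in $L^1$,

$$F[1,n]/n\to f_L(c):=\sum_k\mathbb E_cD_k.$$

For complex $z$ near $c$, the function $\mathbb E_c[D_k(z/c)^{N_k}e^{-(z-c)\nu_k}]$ is the analytic continuation of $\mathbb E_zD_k$. By Hölder's inequality it is bounded by $Cke^{-\gamma k/2+C|z-c|k}$. The series thus converges uniformly near $c$, and $f_L$ is analytic.

As in Lemma 17 of BP, a positive density of transpositions occur exactly twice, with no other transposition touching their ends. These pairs cancel, so $f_L(c)<c/2$.

It remains to pass to the circle. With high probability all displacements in the random products below are $O(\log n)$. Cut the circle into a large fixed number $r$ of nearly equal arcs. By Lemma 1, deleting the random transpositions between arcs changes $d$ by $o(n)$. A shortest word on $\mathbb Z$ for one arc has $O(n/r)$ letters, and each of its components meets the arc. It therefore embeds in the circle. This gives $d(\sigma_{cn/2})\le(f_L(c)+o(1))n$.

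Conversely, choose a shortest word on the circle uniformly at random. By rotation invariance, the expected number of its letters crossing the cut between $n$ and $1$ is $O(1)$. Delete them. The resulting word on $[1,n]$ differs from $\sigma_{[1,n]}$ on a set $A$ of particles with $\mathbb E|A|=O(1)$.

If two particles end in inverted order, they were at some time within distance $L$. Inserting one letter at that time exchanges their final positions. With at most $|A|$ insertions we can thus make the product increasing on $A$. The increasing bijection $A\to\sigma_{[1,n]}(A)$ minimizes the maximal displacement, which is therefore $O(\log n)$. Lemma 1 now gives $F[1,n]\le d(\sigma_{cn/2})+O(|A|\log n)$. ∎

## 7. Proofs of Theorems 4 and 5

### 7.1. The breakpoint graph

Replace a gene $+i$ by two points $2i-1,2i$, and a gene $-i$ by $2i,2i-1$. Add points $0$ and $2n+1$ at the ends. The breakpoint graph has *black edges* joining neighbouring points not in the same gene, and *chords* joining the points labelled $2i$ and $2i+1$. A black edge which is not also a chord is a *breakpoint*.

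A chord is *oriented* if its ends are an even distance apart. Two chords are neighbours in the *overlap graph* if they cross. A component of this graph is *bad* if it has at least two chords and none is oriented. Its *span* is the smallest interval containing its chords. Let $H(\pi)$ be the largest number of bad components with disjoint spans. To *act on* a chord is to perform the reversal cutting the black edges at its ends.

We use three facts due to Hannenhalli and Pevzner (1999), in the form given by Kaplan, Shamir and Tarjan (1999) and Bergeron (2005).

**(H1)** $\hat\delta+H\le d_\infty\le\hat\delta+H+2$. (The number of hurdles is $H$ or $H+1$, and the fortress correction is 0 or 1.)

**(H2)** Acting on a chord complements the edges among its neighbours and switches their orientations. If the chord is oriented, it becomes isolated and unoriented, and $\hat\delta$ decreases by 1. Nothing else in the overlap graph changes.

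**(H3)** Any connected graph with an oriented vertex can be reduced to isolated unoriented vertices by applying the operation in (H2) to oriented vertices. This holds for abstract graphs, by a greedy algorithm [see Cooper and Davis (2016), Section 2].

The *waste* of $k$ reversals leading from $\pi$ to $\pi'$ is $k+d_\infty(\pi')-d_\infty(\pi)$. It is additive and at most $2k$. Our task is to sort $\pi$ by $L$-reversals with small waste.

**Lemma 11.** *(i) If $\pi$ has $B$ breakpoints, then $d_L(\pi)\le C(B+1+n^2/L^2)$.*

*(ii) If $\pi$ preserves each of $b$ intervals partitioning $[1,n]$, with restrictions $\pi^{(i)}$, then $\sum_id_\infty(\pi^{(i)})\le d_\infty(\pi)+5b$.*

*Proof.* (i) Divide the positions into blocks, and the values into classes, of $\lfloor L/2\rfloor$ consecutive elements. Cutting at breakpoints and at the boundaries of blocks and classes gives $O(B+1+n/L)$ strips. For each class in increasing order, sweep an initially empty segment from right to left through the unsorted part, collecting the strips of that class. One $L$-reversal takes the segment to the next such strip or to the end of the current block. On arrival, sort it with at most two reversals per strip.

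(ii) Insert a new fixed gene between consecutive intervals. This raises $d_\infty$ by at most $3b$, since the new genes can be carried along and put back at the end. Both $\hat\delta$ and $H$ are now additive over the intervals. Apply (H1). ∎

### 7.2. Cleaning an interval

A chord is *internal* to an interval of genes $W$ if both its ends lie in $W$. Reversals inside $W$ do not change which chords are internal.

**Lemma 12.** *Let $W$ have at most $L$ genes, and fix a cut in $W$. By reversals inside $W$, with waste $O(\log L)$, we can arrange that only $O(\log L)$ internal chords cross the cut.*

*Proof.* Let $W$ have $m\ge4$ genes. We show that, with waste $O(1)$, it can be split into two intervals of at most $3m/4$ genes, joined by at most two chords. Iterating in the interval containing the prescribed cut proves the lemma.

Call an interval of points of $W$ *closed* if no internal chord has exactly one end in it. Consider the components of the overlap graph restricted to internal chords. The span of a component is closed. So is each *gap* between consecutive ends of its chords, because a chord separating these ends would cross one of them.

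Let $J$ be a minimal closed interval with at least $m/2$ points, and suppose that $|J|>m$. By minimality it is not the disjoint union of two nonempty closed intervals. Hence it is the span of a component $Z$. The gaps of $Z$ have fewer than $m/2$ points, and in particular $Z$ has at least two chords.

If no chord of $Z$ is oriented, act on any one of them. By (H2), $Z$ stays connected and acquires an oriented chord. Then use (H3) to make every chord of $Z$ isolated among the internal chords. These reversals preserve $J$ and move each original gap rigidly. Afterwards every component in $J$ with at least two chords lies in one of those gaps. The preceding paragraph, applied again inside $J$, now gives a closed interval with between $m/2$ and $m$ points.

In either case we have such an interval. Extend it to whole genes, adding at most two points, and bring it to the left end of $W$ by one reversal. This is the required splitting.

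It remains to bound the waste of the sequence supplied by (H3). Each of its reversals lowers $\hat\delta$ by one. Take a family of bad components of the full overlap graph with disjoint spans, after the sequence, and discard the at most two whose spans straddle an end of $W$. Each remaining component lies outside $W$, or consists of internal chords not in $Z$. Its chords never crossed a chord that was acted on, so it was already a bad component before the sequence. It lies in one gap or has no end in $J$, so disjointness of spans is also preserved. Thus $H$ has increased by at most 2, and by (H1) the waste is at most 4. ∎

*Proof of Theorem 4.* Let $s=\lfloor L/2\rfloor$. Append fixed genes, at most doubling $n$, so that there are $b=2^k$ blocks of $s$ genes, with $k\ge1$. This is harmless, since deleting genes from a sorting sequence does not lengthen any reversal.

Define a procedure $P_j$ on an interval of $2^j$ blocks. The procedure $P_1$ *cleans* the two blocks, by applying Lemma 12 to the cut between them. The procedure $P_j$ does the following twice: permute the blocks uniformly at random, then run $P_{j-1}$ on each half. One $L$-reversal exchanges adjacent blocks, whose orientations do not matter. So $P_k$ uses $4^{k-1}$ cleanings and $O(k4^k)$ other reversals, and has waste $O(b^2\log n)$.

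Two genes *meet* if they take part in the same cleaning. Let $r_j$ be the least probability, over starting arrangements, that two given genes meet during $P_j$. Then $r_1=1$. A shuffle puts the genes in the same half with probability at least $\beta_j/2$, where $\beta_j=(2^j-2)/(2^j-1)$. Hence

$$r_j\ge1-\Big(1-\frac{\beta_jr_{j-1}}2\Big)^2,\qquad\text{so}\qquad\frac1{r_j}\le\frac1{\beta_jr_{j-1}}+\frac13.$$

This is essentially the recursion of Karger and Stein (1996). Since $\prod_{j\ge2}\beta_j\ge1/2$, it gives $r_k\ge1/(2k)$. Run $P_k$ a total of $O(k\log n)$ times. With probability at least $1/2$, every pair $i,i+1$ meets. The waste is $O(b^2\log^3n)$.

Suppose that every such pair has met, and let $\pi'$ be the resulting permutation. If $i$ and $i+1$ lie in different blocks, then their chord was left crossing the cut at their last meeting. The number of these pairs is therefore $O(\log L)$ per cleaning, and $O(b^2\log^3n)$ in all.

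Let $\pi''$ be obtained by arranging each block of $\pi'$ in increasing order, with positive signs. It has $O(b^2\log^3n)$ breakpoints, so Lemma 11(i) gives the same bound for $d_L(\pi'')$. Apply Lemma 11(ii) after relabelling $\pi''$ as the identity. It shows that $\pi'$ can be transformed into $\pi''$ by at most $d_\infty(\pi')+d_\infty(\pi'')+5b$ reversals inside blocks. The total waste is thus $O(b^2\log^3n)$. Every step takes polynomial time, and we restart if some pair fails to meet. ∎

### 7.3. The random evolution

Let $\Delta_i$ be the distance of gene $i$ from position $i$.

**Lemma 13.** *For every integer $M\ge L$,*

$$d_L(\pi)-d_\infty(\pi)\le C\Big(\frac{nM\log^3M}{L^2}+\frac1M\sum_i\Delta_i+\frac1L\sum_i\Delta_i\mathbf 1_{\{\Delta_i>M\}}\Big).$$

*Proof.* By Theorem 4 we may assume $M<n$. Place cuts $M$ apart. Averaging over the offset, we can ensure that at most $\sum\Delta_i/M$ genes need to cross a cut. Among the genes that need to cross exactly one, pair off as many as possible crossing the same cut in opposite directions. By Lemma 11(i), exchanging the $k$ pairs at a cut costs $O(k+M^2/L^2)$.

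Each cut has equally many crossings in both directions. So the unpaired genes crossing only that cut are no more numerous than the genes crossing it and some other cut. The latter have $\Delta_i>M$. Hence the remaining misplaced genes make at most $4M^{-1}\sum\Delta_i\mathbf 1_{\{\Delta_i>M\}}$ crossings. Permute them among their own positions so that each reaches its correct interval. Exchanging two genes at distance $x$ costs $O(1+x/L)$, so as in Lemma 1 the cost is bounded by the third term.

Every interval is now preserved. Apply Theorem 4 to each of them, and then Lemma 11(ii). ∎

*Proof of Theorem 5.* (i) The position of a gene is a symmetric Markov chain, with jumps of size at most $L$ and rate at most $2L/n$. Up to time $t$ it can be realized by a $\operatorname{Poisson}(\mu)$ number $N$ of steps of a symmetric chain, where $\mu=2L^2/\log^{12}L$. After $k$ steps, the bound of Carne (1985) gives probability at most $2e^{-r^2/(2kL^2)}$ for each site at distance $r$. With $M'=L^2/\log^5L$, it follows that

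$$\mathbb E[\Delta_i;\Delta_i>M']\le\sum_{r>M'}4re^{-r^2/(4\mu L^2)}+L\,\mathbb E[N;N>2\mu]\to0.$$

Lemma 13 with $M=\lceil L^2/\log^4L\rceil$ now gives $\mathbb E(d_L-d_\infty)=o(n)$.

By (H1) it remains to show that $\mathbb EH=o(n)$. Only $O(n/R)$ disjoint spans are longer than $R$ genes. Apart from at most two at the ends, every shorter bad component contains a chord between genes $i,i+1$ that are within distance $R$ and have been separated by some reversal. The last reversal containing exactly one of these genes left them within distance $R$. Such a reversal has one end within distance $R$ of each gene, so from any state there are only $O(R^2)$ choices, out of at least $nL/2$. Therefore

$$\mathbb EH\le C\Big(1+\frac nR+nR^2\frac t{nL}\Big).$$

Let $n\to\infty$ and then $R\to\infty$.

(ii) An $L$-reversal changes $\sum\Delta_i$ by at most $L^2$. Away from the ends, a gene performs a symmetric random walk with jumps at most $L$. Its variance at time $t$ is of order $tL^3/n$, which is much larger than $L^4$ and much smaller than $n^2$. By the central limit theorem, $\Delta_i/L^2\to\infty$ in probability for a uniform gene $i$. Hence $d_L/n\ge\sum\Delta_i/(nL^2)\to\infty$ in probability. ∎
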